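\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\numberwithin{equation}{subsection}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\bS}{\mathbb S}
\newcommand{\W}{\mathbf W}
\newcommand{\Wfin}{\mathbf W^{\mathrm{fin}}}
\newcommand{\Wl}{\mathbf W^{<\ell}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fS}{\mathfrak S}
\newcommand{\id}{\mathrm{id}}
\newcommand{\spl}{\mathrm{spl}}
\newcommand{\mer}{\mathrm{mer}}
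\newcommand{\df}{\operatorname{def}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\Hom}{\operatorname{Hom}}

\title[Cycl@otomic zigzag webs and RoCK blocks]{Cyclotomic zigzag webs and RoCK blocks\\ of Ariki--Koike algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\renewcommand{\shorttitle}{Cyclotomic zigzag webs and RoCK blocks}

\begin{document}

\begin{abstract}
Every block of an Ariki--Koike algebra is derived equivalent to a RoCK block. In level one, Turner's conjecture, proved by Evseev and Kleshchev, identifies RoCK blocks with algebras of finite zigzag webs. We prove a version of this theorem in every level $\ell$ and every characteristic. The module category of a RoCK block has a canonical filtration, and each layer is governed by level $\ell$ cyclotomic zigzag webs with coefficients in a `vacuum' quotient of a smaller block. The main tool is an integral Mackey theorem for Gelfand--Graev induction, which categorifies the divided power relations of the level $\ell$ Heisenberg algebra. As an application, all graded decomposition numbers of a RoCK block in characteristic zero are obtained from the vacuum columns by a Jacobi--Trudi formula.
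\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}
This paper describes RoCK blocks of higher level in terms of Frobenius web categories.

Blocks of Ariki--Koike algebras are cyclotomic KLR algebras of affine type ${\tt A}$ \cite{BK1,LyM}. The derived equivalences of Chuang and Rouquier \cite{CR} connect each of them to a RoCK block. For symmetric groups and their Hecke algebras, that is, in level one, RoCK blocks are understood. Chuang and Kessar \cite{CK} related those of abelian defect to wreath products. Turner \cite{Tu} conjectured a description in arbitrary defect, and Evseev and Kleshchev \cite{EK} proved it. In the language of \cite{DKMZ}, a level one RoCK block is Morita equivalent to an algebra of finite webs for the zigzag algebra.

Davidson, Kujawa and Muth \cite{DKM} recently constructed affine and cyclotomic versions of these web categories. One of their stated aims is a form of Turner's conjecture in higher level. Such a statement cannot be a Morita equivalence with a single web algebra. For example, in type ${\tt A}_1^{(1)}$ the weight $2\Lambda_0-2\delta$ has multiplicity three in $V(2\Lambda_0)$, while the cyclotomic zigzag web algebras of size two have only two simple modules. We show that the correct statement has several layers, that every layer is a cyclotomic web algebra over a coefficient ring, and that the layers account for the whole block.

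\subsection{Zigzag webs}
Fix $e\geq2$ and put $J=\{1,\dots,e-1\}$. Let $\W$ be the affine web category of \cite{DKM} over $\Z$, attached to the zigzag superalgebra of the path on $J$. Its objects are words $X=j_1^{(m_1)}\cdots j_r^{(m_r)}$ with $j_a\in J$, of \emph{size} $|X|=\sum m_a$. Its morphisms are generated by splits, merges, crossings, coupons, and a dot $x_{j,m}$ on each strand $j^{(m)}$. Each $\W(X,Y)$ has a basis of decorated double coset diagrams. We write $\Wl(X,Y)$ for the span of those with fewer than $\ell$ dots on every strand, and we put
\[
\W[k]=\bigoplus_{|X|=|Y|=k}\W(X,Y).
\]
For $\mathbf n\in\Z^J$ there is a level $\ell$ cyclotomic quotient $\W^{\mathbf n}$ of $\W$, recalled in \S\ref{S:cyc}.

\subsection{RoCK blocks}\label{S:introRoCK}
Consider the root system of type ${\tt A}^{(1)}_{e-1}$, with simple roots $\alpha_i$ ($i\in\Z/e$) and null root $\delta$. Let $\Phi'_+$ be the set of positive roots in the span of the $\alpha_j$, $j\in J$. Fix $\Lambda=\Lambda_{\kappa_1}+\dots+\Lambda_{\kappa_\ell}$ with $\ell\geq1$, and let $P(\Lambda)$ be the set of weights of $V(\Lambda)$. Write $R_{\beta,\F}$ for the cyclotomic KLR algebra of weight $\Lambda-\beta$ over a field $\F$. If it is nonzero and $\F$ has an element of quantum characteristic $e$, it is a block of a (possibly degenerate) Ariki--Koike algebra. We call $\beta$ \emph{RoCK} if
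\begin{equation}\label{E:RoCK}
\Lambda-\beta+\delta-\alpha\notin P(\Lambda)\qquad\text{for all }\alpha\in\Phi'_+ .
\end{equation}
This holds as soon as all $(\Lambda-\beta,\alpha_j)$, $j\in J$, are sufficiently negative compared with the defect. So every Weyl group orbit in $P(\Lambda)$ contains RoCK weights. Since $P(\Lambda)-\delta\subseteq P(\Lambda)$, if $\beta$ is RoCK then so is $\beta-\delta$.

Let $1_{\beta-k\delta,k\delta}$ be the sum of the idempotents of those words whose last $ke$ letters have weight $k\delta$. Let $J_k=J_k(\beta)$ be the ideal generated by all $1_{\beta-k'\delta,k'\delta}$ with $k'\geq k$. We call
\[
V_{\beta,\F}=R_{\beta,\F}/J_1
\]
the \emph{vacuum algebra}. The modules killed by $J_{k+1}$ form a Serre subcategory $\mathcal O_k$ of $R_{\beta,\F}\text{-mod}$. We have $0=\mathcal O_{-1}\subseteq\mathcal O_0\subseteq\cdots$, and $\mathcal O_k$ is the whole category for large $k$.

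\subsection{Main results}

\begin{maintheorem}\label{T:A}
Let $\beta$ be RoCK, let $\F$ be any field, let $k\geq0$, and put $\omega=\beta-k\delta$ and $V=V_{\omega,\F}$. Then $\mathcal O_k/\mathcal O_{k-1}$ is equivalent to the category of modules over a graded algebra $B$ with the following properties.
\begin{enumerate}
\item $B$ is the quotient of $V\otimes\W[k]$ by relations
\[
x_{j,m}^{\ell}\otimes\id_U=\xi_{j,m}\otimes\id_U\qquad(j\in J,\ m\geq1,\ m+|U|=k),
\]
where $\xi_{j,m}\in Z(V)\otimes\Wl(j^{(m)},j^{(m)})$ and $Z(V)$ is the center of $V$.
\item $B$ is free over $V$, with basis the decorated double coset diagrams of size $k$ having fewer than $\ell$ dots on every strand.
\item For some $\mathbf n\in\Z^J$ independent of $\F$ we have $B/(\rad V)B\cong(V/\rad V)\otimes\W^{\mathbf n}[k]$.
\end{enumerate}
\end{maintheorem}

If $\omega$ is a core block, then $V$ is the whole of $R_{\omega,\F}$, and $B$ is Morita equivalent to an idempotent truncation of $R_{\beta,\F}$ (Corollary~\ref{C:core}). For $\ell=1$ there is only one nonzero layer, and Theorem~\ref{T:A} is the theorem of Evseev and Kleshchev.

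Each object $X$ of $\W$ determines a Gelfand--Graev induction functor $F^X$, which is a product of divided powers of $i$-induction functors. Let $E^X$ be the corresponding restriction functor. A \emph{splitting} $X\rightsquigarrow(X',X'')$ is a way of writing each thickness in $X$ as an ordered sum of two non-negative integers.

\begin{maintheorem}\label{T:B}
Let $\beta$ be RoCK. On modules of weight $\Lambda-\beta+|X|\delta$, over any commutative ring, there is an explicit isomorphism of graded functors
\[
E^YF^X\;\cong\bigoplus_{\substack{X\rightsquigarrow(X',X'')\\ Y\rightsquigarrow(Y',Y'')}}F^{X'}E^{Y'}\otimes\Wl(X'',Y'').
\]
\end{maintheorem}

The precise statement is Theorem~\ref{T:Mackey}. Let $H_{j,m}\in U_q(\widehat{\mathfrak{sl}}_e)$ be the monomial in divided powers categorified by $F^{j^{(m)}}$, with $H_{j,0}=1$ and $H_{j,m}=0$ for $m<0$. For a $J$-multipartition $\lambda$ put
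\[
S_\lambda=\prod_{j\in J}\det\big(H_{j,\lambda^{(j)}_a-a+b}\big)_{a,b}.
\]
Call a canonical basis vector of RoCK weight a \emph{vacuum vector} if the corresponding simple module over $\Q$ is a module over the vacuum algebra.

\begin{maintheorem}\label{T:C}
Let $\beta$ be RoCK.
\begin{enumerate}
\item The canonical basis of $V(\Lambda)_{\Lambda-\beta}$ consists, without repetition, of the vectors $S_\lambda G$, where $\lambda$ is a $J$-multipartition and $G$ is a vacuum vector of weight $\Lambda-\beta+|\lambda|\delta$.
\item Suppose that each of these vacuum vectors is the class of a graded projective module over $\F$. Then the indecomposable projective $R_{\beta,\F}$-modules have, up to degree shift, the classes
\[
\sum_\mu\Big(\prod_{j\in J}d_{\mu^{(j)},\lambda^{(j)}}\Big)S_\mu G,
\]
where $d_{\mu,\lambda}$ denotes a decomposition number of the classical Schur algebra over $\F$.
\end{enumerate}
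\end{maintheorem}

By \cite{BK2}, part (1) expresses every column of the graded decomposition matrix in characteristic zero through a vacuum column.

The difficulty in Theorems~\ref{T:A} and \ref{T:B} is integrality. A relation on a strand of thickness $m$ follows from relations on thin strands only after division by $m!$. We never compute these relations. Instead we deform the cyclotomic polynomial over $\Z[u_1,\dots,u_\ell]$. When the $u_s$ are distinct the block breaks up into tensor products of level one blocks, and we show that the Mackey map is then bijective in every characteristic. Self-duality forces its determinant to have degree zero. So the determinant is an integer prime to every $p$.

\subsection{Related works}
RoCK blocks of higher level were introduced by Lyle \cite{Ly1} and Webster \cite{We2}. Muth, Nicewicz, Speyer and Sutton \cite{MNSS} characterized them by cuspidal systems and studied their truncation over a core block. The expectation that such truncations are governed by cyclotomic zigzag algebras is due to Muth and his collaborators; see \cite{DKM,MNSS}. Munasinghe and Webster \cite{MW} give models for all blocks as steadied quotients of KLR algebras.

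Our main inputs are the affine zigzag theorem of Kleshchev and Muth \cite{KM}, the level one theorem of \cite{EK}, which builds on \cite{Ev}, and the basis theorems of \cite{DKM}. We do not assume the conjecture of \cite{DKM} on imaginary KLR algebras. Separating the cyclotomic parameters is a standard device, going back to Dipper and Mathas \cite{DM}; we use the KLR form of it found in \cite{We1}.

The filtration $\mathcal O_k$ is modeled on the filtration of an $\mathfrak{sl}_2$-categorification in \cite{CR}. Theorem~\ref{T:B} is a thick, integral form of the relations in the Heisenberg categories of \cite{CL,BSW}. In level one, Theorem~\ref{T:C} is due to Leclerc--Miyachi \cite{LM}, Chuang--Tan \cite{CT} and Turner \cite{Tu}. In higher level, Lyle \cite{Ly2} computed decomposition numbers for pairs of multipartitions with the same multicore.

\subsection{Further directions}
Theorem~\ref{T:A} describes the layers of a RoCK block, but not how they are glued. We also do not describe the vacuum algebras themselves; they include all RoCK core blocks. Their simple modules are counted by the parafermionic string functions (Corollary~\ref{C:simples}), and it would be interesting to find a diagrammatic model for them. One may also ask whether the hypothesis in Theorem~\ref{T:C}(2) can be weakened.

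\section{Zigzag webs}

\subsection{The affine web category}
Let $A$ be the graded $\Z$-superalgebra with basis the orthogonal idempotents $j\in J$, the elements $a_{jk}\in jAk$ for $|j-k|=1$, and the elements $c_j\in jAj$. These have degrees $0$, $1$ and $2$, and parity is degree modulo $2$. We have $a_{jk}a_{kj}=c_j$, and all other products of basis elements of positive degree vanish. The trace is $c_j\mapsto1$, so the dual basis is $j^\vee=c_j$, $c_j^\vee=j$, $a_{jk}^\vee=a_{kj}$. Let $\mathfrak a$ be the span of $J$. Then $(A,\mathfrak a)$ is a Frobenius great pair, and $\W$ is its affine web category \cite{DKM}.

We grade $\W$ by giving coupons their degree in $A$ and $x_{j,m}$ the degree $2m$. The \emph{affine degree} of a diagram is the sum of the thicknesses of its dots. Let $\Wfin$ be the subcategory generated without dots, and let $\W_0$ be the degree zero part. Let $X^\flat$ be the word obtained from $X$ by replacing each $j^{(m)}$ with $m$ thin strands, and let $\fS_X=\prod_a\fS_{m_a}$. We use the following results.

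\begin{theorem}[\cite{DKM,DKMZ}]\label{T:webs}\leavevmode
\begin{enumerate}
\item $\W(X,Y)$ has a $\Z$-basis indexed as follows. For each strand $j^{(m)}$ of $X$ and each strand $k^{(n)}$ of $Y$, choose a multiset of pairs $(t,b)$, where $t\geq0$ and $b$ is a basis element of $kAj$. No pair with $b$ odd is repeated, and the sizes of the multisets add up to the thicknesses in $X$ and in $Y$. Each pair is drawn as a strand with $t$ dots and coupon $b$. Equal pairs with $b\in\mathfrak a$ are joined into one thick strand. The undotted basis diagrams are a basis of $\Wfin(X,Y)$.
\item Dots pass through crossings modulo diagrams of lower affine degree. A diagram of affine degree $r$ is a combination of basis diagrams of affine degree at most $r$.
\item The thin objects span the affine wreath product category of $A$. The full split $\spl_X:X\to X^\flat$ and the full merge $\mer_X:X^\flat\to X$ satisfy $\spl_X\mer_X=\sum_{w\in\fS_X}w$ and $\mer_X\spl_X=|\fS_X|\,\id_X$. A thick dot passes through $\spl_X$ to give a dot on each of its thin strands.
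\item $\W_0(X,Y)$ is the group of all homomorphisms between the corresponding permutation modules for $\mathfrak a\wr\fS_d$, where $d=|X|=|Y|$.
\end{enumerate}
\end{theorem}

By (4), $\W_0[d]\otimes\F$ is Morita equivalent to a direct sum of tensor products of Schur algebras. Its simple modules are indexed by the $J$-multipartitions of $d$.

A \emph{splitting} $X\rightsquigarrow(X_1,\dots,X_n)$ is a choice of decompositions $m_a=m_{a,1}+\dots+m_{a,n}$, and then $X_s=j_1^{(m_{1,s})}\cdots j_r^{(m_{r,s})}$. It determines a web $\sigma:X\to X_1\cdots X_n$, which splits each strand and then sorts the pieces. We write $\sigma^*:X_1\cdots X_n\to X$ for its mirror image.

Call a graded free module \emph{centered at $c$} if its graded rank is symmetric about degree $c$.

\begin{lemma}\label{L:count}
$\Wl(X,Y)$ is centered at $\ell|X|$. Its rank is
$\sum\prod_{s=1}^\ell\operatorname{rk}\Wfin(X_s,Y_s)$, summed over all splittings $X\rightsquigarrow(X_1,\dots,X_\ell)$ and $Y\rightsquigarrow(Y_1,\dots,Y_\ell)$.
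\end{lemma}

\begin{proof}
For the first claim replace $(t,b)$ by $(\ell-1-t,b')$, where $b\mapsto b'$ exchanges $j$ with $c_j$ and fixes each $a_{jk}$. For the second, sort the pairs $(t,b)$ by the value of $t$.
\end{proof}

\subsection{Signs}\label{S:signs}
The affine zigzag algebra $\mathsf Z_d^{\mathrm{aff}}$ of \cite{KM} is defined without super signs. It is generated by the ordinary wreath product $A\wr\fS_d$ and commuting elements $z_1,\dots,z_d$. These commute with $A^{\otimes d}$ and satisfy
\[
s_rz_r-z_{r+1}s_r=\sum_b b_r\,b^\vee_{r+1},\qquad s_rz_t=z_ts_r\quad(t\neq r,r+1).
\]
Put $p(j)=j+1$ and $\zeta_j=(-1)^{p(j)}$. On the thin word $j_1\cdots j_d$, send
\begin{itemize}
\item the $r$th crossing to $(-1)^{p(j_r)p(j_{r+1})}s_r$;
\item a coupon $b$ on the $r$th strand to $(-1)^{\bar b(p(j_1)+\dots+p(j_{r-1}))}b_r$;
\item the dot on the $r$th strand to $-\zeta_{j_r}z_r$.
\end{itemize}
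An element of $jAk$ has parity $p(j)+p(k)$, so the relations of the super wreath product hold. Dots anticommute with the $a_{jk}$, as the Nakayama automorphism requires. The thin dot-crossing relation of \cite{DKM} is $sx_1-x_2s=-\sum b\otimes b^\vee$. On $(j,j)$ both sides map to $-(c_j)_1-(c_j)_2$. On $(j,k)$ with $|j-k|=1$ both map to $-\zeta_j(a_{kj})_1(a_{jk})_2$. Otherwise both map to zero. Comparing bases, we obtain an isomorphism from the thin part of $\W[d]$ to $\mathsf Z^{\mathrm{aff}}_d$, which we treat as an identification. From now on $y=-\zeta_jx_{j,1}$ denotes the renormalized thin dot, which commutes with coupons.

\subsection{The filtration by coupon degree}
Let $\fn^t$ be the span of the basis diagrams whose coupons have total degree at least $t$. The degree of a diagram is its coupon degree plus twice its affine degree. So by Theorem~\ref{T:webs}(2), every diagram of coupon degree at least $t$ lies in $\fn^t$. The filtration is therefore compatible with composition and tensor product. On objects of size $d$ it vanishes for $t>2d$.

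In $\gr\W$ dots pass through crossings, and the thin part is the super wreath product $A[y]\wr\fS_d$. Let $\bS=\Z[u_1,\dots,u_\ell]$, with $\deg u_s=2$. For $g\in\bS[y]$, let $g^{[m]}$ be the endomorphism of $j^{(m)}$ that becomes $g(y_1)\cdots g(y_m)$ after splitting into thin strands.

\begin{lemma}\label{L:reduce}
Each $g^{[m]}$ lies in $\gr^0\W\otimes\bS$. If $f\in\bS[y]$ is monic of degree $\ell$, then $\gr^t\W(X,Y)\otimes\bS$ is spanned by basis diagrams in $\Wl(X,Y)$ and by morphisms of the form $\phi\circ(f^{[m]}\otimes\id_U)\circ\phi'$ with $m\geq1$.
\end{lemma}

\begin{proof}
Fix a strand of $X$ and a strand of $Y$, and view the part of a basis diagram joining them inside the wreath product. The pairs with $b\in\mathfrak a$ contribute an orbit sum of monomials in the $y$'s. These orbit sums span the module of symmetric tensors over $\bS[y]$, which contains $g^{[m]}$. The other pairs lie on thin strands and contribute multilinearly. So we may replace the basis $\{y^t\}$ of $\bS[y]$ by any other basis without changing the span. Use $\{1,\dots,y^{\ell-1}\}\cup\{fy^t\mid t\geq0\}$. A diagram involving some $fy^t$ has a strand carrying $f^{[m]}$, and in $\gr\W$ that strand can be pulled to the far left.
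\end{proof}

\subsection{Cyclotomic quotients}\label{S:cyc}
Let $\mathbf n=(n_j)\in\Z^J$. The relations $x_{j,1}^\ell=n_jc_jx_{j,1}^{\ell-1}$ come from a regular cyclotomic datum of level $\ell$ in the sense of \cite{DKM}. The associated category $\W^{\mathbf n}$ is the quotient of $\W$ by a right tensor ideal. This ideal is generated by relations expressing each $x_{j,m}^\ell$ as an element of $\Wl(j^{(m)},j^{(m)})$, and over $\Q$ it is generated by the thin relations. It is shown in \cite{DKM} that $\Wl(X,Y)\to\W^{\mathbf n}(X,Y)$ is bijective.

\section{KLR algebras and RoCK blocks}

\subsection{Cyclotomic KLR algebras}
Let $\mathscr R_\beta$ be the KLR algebra of type ${\tt A}^{(1)}_{e-1}$ over $\Z$, with generators $1_{\mathbf i},y_r,\psi_r$ and with the parameters of \cite{EK}. Thus $Q_{ik}(y,y')=\pm(y-y')^{-(\alpha_i,\alpha_k)}$ for $i\neq k$. Let $R_\beta$ be the quotient of $\mathscr R_\beta\otimes\bS$ by the relations
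\[
\prod_{s:\,\kappa_s=i_1}(y_1-u_s)\,1_{\mathbf i}=0 .
\]
For an $\bS$-algebra $\K$ put $R_{\beta,\K}=R_\beta\otimes_{\bS}\K$. For the fields called $\F$, and for $\Z$ and $\Q$, we always take $u_1=\dots=u_\ell=0$. We set $R_\beta=0$ if $\beta$ is not a sum of simple roots. Concatenation of diagrams is written $\otimes$. Put $\df(\beta)=(\Lambda,\beta)-(\beta,\beta)/2$, so that $\df(\beta+\delta)=\df(\beta)+\ell$.

\begin{theorem}[\cite{KK,HM}]\label{T:KK}\leavevmode
\begin{enumerate}
\item $R_\beta$ is a graded free $\bS$-module of finite rank, nonzero exactly when $\Lambda-\beta\in P(\Lambda)$. The bimodules defining $i$-induction and $i$-restriction are projective on both sides.
\item The graded projective modules over the $R_{\beta,\F}$ categorify $V(\Lambda)$, with $i$-induction acting as $f_i$. The graded dimension of a $\Hom$ space between them depends only on their classes, and not on $\F$.
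\item $R_{\beta,\Q}$ is a graded symmetric algebra, with trace of degree $-2\df(\beta)$.
\end{enumerate}
\end{theorem}

\subsection{Semicuspidal suffixes}
Fix a convex preorder in which the real roots greater than $\delta$ are the $\alpha+n\delta$ with $\alpha\in\Phi'_+$ and $n\geq0$. Let $C_{d\delta}$ be the imaginary semicuspidal quotient of $\mathscr R_{d\delta}$. Concatenation descends to these quotients \cite{EK}.

We use the following facts from \cite{Kl,TW}, valid over any field. Every simple KLR module is a quotient of a product $L_1\circ\dots\circ L_r$ of simple semicuspidal modules for strictly decreasing roots. The suffixes of words of a semicuspidal module for a root $\nu$ have weights that are sums of roots $\succeq\nu$. If $\nu$ is real, a simple semicuspidal module is a power of the cuspidal module of weight $\nu$. Finally, the simple graded $C_{d\delta}$-modules are indexed, up to shift, by the $J$-multipartitions of $d$.

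\begin{lemma}\label{L:suffix}
Let $\beta$ be RoCK. If $1_{\mathbf i}\neq0$ in $R_\beta$, then the weight $\theta=\sum\theta_i\alpha_i$ of any suffix of $\mathbf i$ satisfies $\theta_j\geq\theta_0$ for all $j\in J$. The map $\mathscr R_{k\delta}\to1_{\beta-k\delta,k\delta}R_\beta1_{\beta-k\delta,k\delta}$ factors through $C_{k\delta}$.
\end{lemma}

\begin{proof}
Both claims say that certain idempotents vanish. By freeness they can be checked on the simple $R_{\beta,\Q}$-modules. Write such a module $L$ as a quotient of $L_1\circ\dots\circ L_r$. Suppose the last root is $n\delta-\alpha$ with $\alpha\in\Phi'_+$. Then some word of $L$ has a suffix of this weight, so $\Lambda-\beta+n\delta-\alpha\in P(\Lambda)$. This contradicts \eqref{E:RoCK}. So all the roots are $\succeq\delta$. A suffix of a word of $L$ is a shuffle of suffixes of words of the $L_t$, and the inequalities follow.

Now let $N$ be an $\mathscr R_{k\delta}$-composition factor of $1_{\beta-k\delta,k\delta}L$, and decompose $N$ in the same way. By the inequalities, its last root is $\succeq\delta$. So all its roots are $\succeq\delta$. Their total weight is $k\delta$, so all are imaginary, and $N$ is semicuspidal.
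\end{proof}

\subsection{Gelfand--Graev idempotents and level one}
For $j\in J$ let $(l_1,\dots,l_e)=(0,1,\dots,j-1,e-1,e-2,\dots,j)$. Attach to $j^{(m)}$ the divided power word $l_1^{(m)}\cdots l_e^{(m)}$, so that $H_{j,m}=f_{l_e}^{(m)}\cdots f_{l_1}^{(m)}$. By concatenation, each object $X$ gives a divided power idempotent $\gamma^X\in\mathscr R_{|X|\delta}$. In $R_\beta$ we put
\[
1_X=1_{\beta-|X|\delta}\otimes\gamma^X .
\]
The functors $F^X$ and $E^X$ are given by tensoring with $R_\beta1_X$ and with $1_XR_\beta$. We use the standard degree shifts throughout: the projective module for the word $i^m$ is $[m]^!$ copies of the one for $i^{(m)}$, where $[m]^!$ is bar invariant. By Theorem~\ref{T:KK}(3), $1_YR_\beta1_X$ is then centered at $\df(\beta)$.

Suppose for the moment that $\ell=1$. A weight of $V(\Lambda)$ is $\Lambda-\rho-d\delta$ with $\df(\rho)=0$, and $R_{\rho,\Z}$ is a matrix algebra. We call $\rho$ the \emph{core}. For $d\geq1$, condition \eqref{E:RoCK} says that $(\Lambda-\rho,\alpha_j)\leq1-d$ for all $j\in J$. Up to a cyclic shift of residues, this is the $d$-Rouquier condition of \cite{EK}.

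\begin{theorem}[\cite{KM,EK}]\label{T:EK}\leavevmode
\begin{enumerate}
\item The truncation of $C_{d\delta}$ by the $\gamma^X$ with $X$ thin is isomorphic to $\mathsf Z^{\mathrm{aff}}_d$. The isomorphism is compatible with concatenation, and $z_r$ is the dot on the first strand of the $r$th word.
\item Let $\ell=1$ and let $\beta=\rho+d\delta$ be RoCK with core $\rho$. Let $\varepsilon\in R_{\rho,\Z}$ be a diagonal matrix unit, and put $\cT(X,Y)=(\varepsilon\otimes\gamma^Y)R_{\beta,\Z}(\varepsilon\otimes\gamma^X)$ for $|X|=|Y|=d$. The idempotents $\varepsilon\otimes\gamma^X$ generate $R_{\beta,\Z}$ as an ideal, and the natural map $\pi:\gamma^YC_{d\delta}\gamma^X\to\cT(X,Y)$ is onto.
\item The map $\pi$ sends $A\wr\fS_d$ isomorphically onto the thin part of $\cT$. This extends to a graded isomorphism between $\Wfin$ in size $d$ and $\cT$, which is the identity on objects.
\end{enumerate}
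\end{theorem}

Part (3) is phrased in \cite{EK} using the modules for $A\wr\fS_d$ induced from the character of $\fS_X$ on which a transposition of color $j$ acts by $\zeta_j$. There $\cT$ is identified with the algebra of homomorphisms generated by those of degree zero and by thin coupons. Under \S\ref{S:signs}, this algebra is $\Wfin$. The degree shifts agree with ours because $\cT(X,Y)$ and $\Wfin(X,Y)$ are both centered at $d$.

\begin{corollary}\label{C:full}
Over any field, every simple graded $C_{d\delta}$-module factors through the level one quotient, and is not killed by all the $\gamma^X$. Hence for any $\ell$ and any RoCK $\beta$, the elements $1_X$ with $|X|=k$ generate the same ideal of $R_\beta$ as $1_{\beta-k\delta,k\delta}$.
\end{corollary}

\begin{proof}
The algebra $\Wfin[d]\otimes\F$ has as many simple modules as $\W_0[d]\otimes\F$, and so as many as $C_{d\delta}\otimes\F$. This gives the first claim. By Lemma~\ref{L:suffix}, the second follows for every $R_{\beta,\F}$. It then follows for $R_\beta$ by the graded Nakayama lemma.
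\end{proof}

\section{The action of affine webs on RoCK blocks}

\subsection{The functor $\Theta$}
Let $\cC$ be the graded category with the same objects as $\W$, in which $\cC(X,Y)$ is $\gamma^YC_{d\delta}\gamma^X$ modulo $\Z$-torsion for $|X|=|Y|=d$. It is monoidal under concatenation. Since $R_\beta$ is torsion-free, Lemma~\ref{L:suffix} gives maps $\cC(X,Y)\to1_YR_\beta1_X$ for RoCK $\beta$. Their images commute with $R_{\beta-d\delta}$.

\begin{proposition}\label{P:Theta}
There is a degree preserving functor $\Theta:\W\to\cC$, equal to the identity on objects, with the following properties.
\begin{enumerate}
\item It extends Theorem~\ref{T:EK}(1), and it is an isomorphism over $\Q$.
\item For diagrams $\eta,\eta'$ we have $\Theta(\eta\otimes\eta')=\pm\Theta(\eta)\otimes\Theta(\eta')$, with sign $+$ if $\eta'$ is an identity.
\item For every level one RoCK block, $\pi\Theta:\Wfin(X,Y)\to\cT(X,Y)$ is bijective.
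\end{enumerate}
\end{proposition}

\begin{proof}
By Corollary~\ref{C:full}, two finitely generated graded projective $C_{d\delta}\otimes\Q$-modules are isomorphic if their level one quotients are. So by Theorems~\ref{T:EK}(3) and \ref{T:webs}(3), each $X$ is isomorphic in $\cC\otimes\Q$, in degree zero, to the image of the $\fS_X$-symmetrizer on $X^\flat$. Thus $\cC$ is non-negatively graded, and $\pi$ is bijective in degree zero over $\Q$. Since $\pi$ is onto and $\cC$ is torsion-free, $\pi$ is bijective in degree zero over $\Z$.

For $X=j^{(m)}$, lift $\mer_X$ and $\spl_X$ to degree zero morphisms $\mer'_X$ and $\spl'_X$ of $\cC$. For general $X$, define $\mer'_X$ and $\spl'_X$ by concatenation. They satisfy the two identities in Theorem~\ref{T:webs}(3). So the formula
\[
\Theta(\eta)=|\fS_X|^{-1}|\fS_Y|^{-1}\,\mer'_Y\circ(\spl_Y\,\eta\,\mer_X)\circ\spl'_X
\]
defines an isomorphism $\W\otimes\Q\to\cC\otimes\Q$ extending the thin one. It satisfies (2), the signs being those of \S\ref{S:signs}.

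Identify $\cT$ with $\Wfin$. The morphisms $\pi(\mer'_X)$ and $\pi(\spl'_X)$ are $\fS_X$-invariant. By Theorem~\ref{T:webs}(4) they equal $g\circ\mer_X$ and $\spl_X\circ g'$ for some $g,g'\in\W_0(X,X)$. From $\spl'_X\mer'_X=\sum w$ we get $g'g=\id_X$. Hence $\pi\Theta$ agrees on $\Wfin$ with the isomorphism of Theorem~\ref{T:EK}(3), up to conjugation by degree zero automorphisms of the objects. This proves (3). It also shows that $\Theta(\W_0)\subseteq\cC$.

It remains to check integrality on the other generators. Thin coupons are integral by Theorem~\ref{T:EK}(1), and the only thick coupons are scalars. The product of the $y_r$ over the strands of color $0$ is central in $\mathscr R_{m\delta}$, and it acts as $z_1\cdots z_m$ on thin objects. So $\Theta(x_{j,m})$ is this product up to sign, and is integral. Now apply (2).
\end{proof}

We usually write $\eta$ for the image of a web $\eta$ in $R_\beta$.

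\begin{corollary}\label{C:levelone}
Let $\ell=1$, and let $\beta=\rho+d\delta$ be RoCK with core $\rho$. For any field $\K$ and any value $u_1\in\K$, the algebra $R_{\rho,\K}$ is a matrix algebra, the $1_X$ with $|X|=d$ generate $R_{\beta,\K}$ as an ideal, and
$R_{\rho,\K}\otimes\Wfin(X,Y)\to1_YR_{\beta,\K}1_X$ is bijective.
\end{corollary}

\begin{proof}
The shift $y_r\mapsto y_r-u_1$ gives the first claim. The other two hold over $\Z$ at $u_1=0$. They therefore hold over $\Z[u_1]$, by freeness and the graded Nakayama lemma.
\end{proof}

\section{Generic parameters}\label{S:generic}

In this section $\K$ is a field of any characteristic in which $u_1,\dots,u_\ell$ are distinct.

\subsection{Separating the parameters}
Let $R^s_\theta$ be the level one algebra over $\K$ with highest weight $\Lambda_{\kappa_s}$ and parameter $u_s$. We recall the following standard fact; see \cite{We1}.

\begin{theorem}\label{T:unfurl}
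The eigenvalues of the dots on $R_{\beta,\K}$ lie in $\{u_1,\dots,u_\ell\}$, and $R_{\beta,\K}$ is Morita equivalent to
\[
\bigoplus_{\beta_1+\dots+\beta_\ell=\beta}R^1_{\beta_1}\otimes\dots\otimes R^\ell_{\beta_\ell}.
\]
The generalized $u_s$-eigenspace of the dot on $i$-induction corresponds to $i$-induction in the $s$th factor. Dots and crossings on strands of eigenvalue $u_s$ act as they do in that factor.
\end{theorem}

Indeed, $u_s-u_t$ and $Q_{ik}(u_s,u_t)$ are invertible for $s\neq t$ and $i\neq k$. So in the completed polynomial representation, the operator that simply interchanges two neighboring strands of different eigenvalues belongs to the algebra. These operators sort the strands by eigenvalue, and they move the first strand of each eigenvalue to the far left.

Let $\beta$ be RoCK, and consider a nonzero summand above. Then each $\beta_s$ is RoCK for $\Lambda_{\kappa_s}$. Otherwise $R_{\beta-\delta+\alpha,\K}$ would have a nonzero summand for some $\alpha\in\Phi'_+$. Write $\beta_s=\rho_s+d_s\delta$ with $\rho_s$ the core, and call $\rho=(\rho_1,\dots,\rho_\ell)$ the \emph{multicore} of the summand.

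Take a suffix whose weight is a multiple of $\delta$. Its letters of eigenvalue $u_s$ form a suffix in the $s$th factor. These $\ell$ suffixes satisfy the inequalities of Lemma~\ref{L:suffix}, and their sum gives equality. So each has weight a multiple of $\delta$. The divided power $F_i^{(m)}$ corresponds to the sum of all $F_i^{(m_1)}\boxtimes\dots\boxtimes F_i^{(m_\ell)}$ with $\sum m_s=m$. It follows that
\begin{equation}\label{E:split}
F^X\cong\bigoplus_{X\rightsquigarrow(X_1,\dots,X_\ell)}F^{X_1}\boxtimes\dots\boxtimes F^{X_\ell}
\end{equation}
whenever the target weight is RoCK. In particular $F^X$ and $E^X$ preserve the multicore. The summand for a splitting $\mathbf m=(m_{a,s})$ is cut out by the following condition: among the strands of color $0$ in the $a$th word of $X$, exactly $m_{a,s}$ have eigenvalue $u_s$.

Now fix a multicore $\rho$, put $|\rho|=\sum\rho_s$, and define $d$ by $\beta=|\rho|+d\delta$. Choose a primitive idempotent $\varepsilon$ in the summand of $R_{|\rho|,\K}$ indexed by $\rho$, which is a matrix algebra. For $|X|=|Y|\leq d$ put
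\[
\cB(X,Y)=(\varepsilon\otimes\gamma^Y)\,R_{|\rho|+|X|\delta,\K}\,(\varepsilon\otimes\gamma^X).
\]
By \eqref{E:split} and Corollary~\ref{C:levelone}, the part of $R_{|\rho|+k\delta,\K}$ with multicore $\rho$ is Morita equivalent to $\cB$ in size $k$. Let $X[\mathbf m]$ be the summand of $X$ in $\cB$ attached to a splitting $\mathbf m$. Then
\begin{equation}\label{E:Bhom}
\cB(X[\mathbf m],Y[\mathbf m'])\cong\bigotimes_{s=1}^\ell\Wfin(X_s,Y_s)\otimes\K .
\end{equation}
So by Lemma~\ref{L:count},
\begin{equation}\label{E:dim}
\dim\cB(X,Y)=\operatorname{rk}\Wl(X,Y).
\end{equation}

\subsection{A basis at generic parameters}

\begin{proposition}\label{P:generic}
For each basis diagram $\eta\in\Wl(X,Y)$, of coupon degree $t$ say, choose any $\tilde\eta\in\pm\eta+\fn^{t+1}$. Then the images of the $\tilde\eta$ form a basis of $\cB(X,Y)$.
\end{proposition}

\begin{proof}
Let $\mathcal I\subseteq\cB$ be the image of $\W\otimes\K$, and let $\mathcal N^t\subseteq\mathcal I$ be the image of $\fn^t\otimes\K$.

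We repeatedly use the following remark. Put $\bS'=\bS[(u_s-u_t)^{-1}\mid s\neq t]$, and let $\K_0$ be its field of fractions. The eigenprojections of the dots are defined over $\bS'$, and each $R_\theta\otimes\bS'$ is $\bS'$-free. So an endomorphism built over $\bS'$ from webs, dots and eigenprojections is nilpotent over $\K$ if it is nilpotent over $\K_0$. Over $\K_0$ all these elements come from $\W$, by Proposition~\ref{P:Theta}(1), and $\fn^1$ is nilpotent. So nilpotence may be checked over $\K_0$ modulo $\fn^1$. There every object is a summand of a thin one, and permutations simply permute the dots.

\emph{Step 1: the projection onto $X[\mathbf m]$ lies in $\mathcal I$.} On a strand $j^{(m)}$ of $X$ consider
\[
D_t=(-\zeta_j)^t\,\sigma^*\circ(x_{j,t}\otimes\id_{j^{(m-t)}})\circ\sigma\qquad(1\leq t\leq m).
\]
Let $\mathsf e_t$ be the $t$th elementary symmetric function of the dots on the corresponding KLR strands of color $0$. It commutes with $D_t$, and $D_t\equiv\mathsf e_t$ modulo $\fn^1$ over $\K_0$. So $D_t-\mathsf e_t$ is nilpotent, and $D_t$ and $\mathsf e_t$ have the same generalized eigenprojections. The eigenvalues of all the $\mathsf e_t$ determine $\mathbf m$, and the claim follows.

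\emph{Step 2: sorting.} Let $X^\sharp$ be the summand of the object $X_1\cdots X_\ell$ on which all strands of $X_s$ have eigenvalue $u_s$. Let $\bar\sigma:X[\mathbf m]\to X^\sharp$ and $\bar\sigma^*:X^\sharp\to X[\mathbf m]$ be the components of $\sigma$ and $\sigma^*$. They lie in $\mathcal I$ by Step 1.

Let $\fS_{\mathbf m}=\prod_{a,s}\fS_{m_{a,s}}\leq\fS_X$. Over $\K_0$, after reordering the thin strands, $\sigma\sigma^*$ is the restriction of $|\fS_{\mathbf m}|^{-1}\sum_{w\in\fS_X}w$ to the image of the $\fS_{\mathbf m}$-symmetrizer. Modulo $\fn^1$, only the $w\in\fS_{\mathbf m}$ preserve the eigenvalues of the dots on $X^\sharp$. So $\bar\sigma\bar\sigma^*-\id$ is nilpotent, and $X^\sharp$ is a summand of $X[\mathbf m]$ in $\mathcal I$. By \eqref{E:split} these two objects are isomorphic in $\cB$, whose morphism spaces are finite-dimensional. Hence $\bar\sigma$ is invertible, and its inverse $\bar\sigma^*(\bar\sigma\bar\sigma^*)^{-1}$ lies in $\mathcal I$.

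\emph{Step 3: $\mathcal I=\cB$.} By Theorem~\ref{T:unfurl} and Corollary~\ref{C:levelone}, $\cB(X^\sharp,Y^\sharp)$ is spanned by the components of the webs $\eta_1\otimes\dots\otimes\eta_\ell$ with $\eta_s\in\Wfin(X_s,Y_s)$. Now apply Steps 1 and 2.

\emph{Step 4: the cyclotomic relation.} Take $X=j^{(m)}$. By \eqref{E:Bhom} there are no morphisms between distinct summands $X[\mathbf m]$. The only basis diagram of coupon degree zero in $\Wfin(j^{(n)},j^{(n)})$ is the identity. So by Steps 2 and 3, $\cB(X,X)/\mathcal N^1$ is a product of copies of $\K$. Thus all nilpotent elements of $\cB(X,X)$ lie in $\mathcal N^1$.

Put $f=\prod_s(y-u_s)$, and lift $f^{[m]}$ to $\tilde f\in\W(X,X)\otimes\bS$. Over $\K_0$ and modulo $\fn^1$, the element $\tilde f$ is $f(y_1)\cdots f(y_m)$, which acts nilpotently. So the image of $\tilde f$ lies in $\mathcal N^1$. The same is then true of $\tilde f\otimes\id_U$ for every $U$ with $m+|U|\leq d$.

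\emph{Step 5.} By Step 4 and Lemma~\ref{L:reduce}, $\mathcal N^t/\mathcal N^{t+1}$ is spanned by the basis diagrams in $\Wl$ of coupon degree $t$. It is therefore spanned by the corresponding $\tilde\eta$. The filtration is finite and $\mathcal N^0=\cB$. So the $\tilde\eta$ span $\cB(X,Y)$, and by \eqref{E:dim} they form a basis.
\end{proof}

\section{The Mackey theorem}

\subsection{The Mackey map}
Let $\beta$ be RoCK and let $X,Y$ be objects, possibly of different sizes. Take splittings $X\rightsquigarrow(X',X'')$ and $Y\rightsquigarrow(Y',Y'')$ with $|X''|=|Y''|$. Put
\[
\beta_X=\beta-|X|\delta,\qquad\beta_Y=\beta-|Y|\delta,\qquad\theta=\beta_X-|Y'|\delta=\beta_Y-|X'|\delta,
\]
and define the $(R_{\beta_Y},R_{\beta_X})$-bimodule
\[
M_{X',Y'}=R_{\beta_Y}1_{X'}\otimes_{R_\theta}1_{Y'}R_{\beta_X}.
\]
Let $\tau:Y'X'\to X'Y'$ be the crossing. For $a\otimes b\in M_{X',Y'}$ and $\eta\in\Wl(X'',Y'')$ put
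\[
\mu(a\otimes b\otimes\eta)=\sigma^*\cdot(a\otimes\gamma^{Y'Y''})\cdot(\tau\otimes\eta)\cdot(b\otimes\gamma^{X'X''})\cdot\sigma\;\in\;1_YR_\beta1_X .
\]
Here $\sigma:X\to X'X''$, $\tau\otimes\eta$ and $\sigma^*:Y'Y''\to Y$ act on the last strands through $\Theta$. They commute with the algebras to their left. So $\mu$ is a well-defined bimodule map, and it preserves degrees.

\begin{theorem}\label{T:Mackey}
The map
\[
\mu:\bigoplus M_{X',Y'}\otimes_\Z\Wl(X'',Y'')\longrightarrow1_YR_\beta1_X
\]
is an isomorphism of graded $(R_{\beta_Y},R_{\beta_X})$-bimodules. The sum is over all pairs of splittings with $|X''|=|Y''|$.
\end{theorem}

Both sides commute with base change, so this gives Theorem~\ref{T:B}. By Theorem~\ref{T:KK}(1), both sides are graded free $\bS$-modules of finite rank.

\subsection{Proof of the Mackey theorem}

\begin{lemma}\label{L:genMackey}
The map $\mu$ is bijective over every field $\K$ in which the $u_s$ are distinct.
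\end{lemma}

\begin{proof}
We may treat one multicore at a time, and apply the Morita equivalences of Section~\ref{S:generic}. For objects $U,U'$ of the appropriate sizes, we must show that
\[
\bigoplus\Big(\cB(-\,X',U')\otimes_{\cB}\cB(U,-\,Y')\Big)\otimes\Wl(X'',Y'')\longrightarrow\cB(UX,U'Y)
\]
is bijective.

Consider a basis diagram with source $TX'$ and target $U'$. Separate the strands that start in $T$ from those that start in $X'$. Modulo higher coupon degree, the diagram is $\pm\sigma^*\circ(\phi\otimes\eta_1)$ for a splitting $U'\rightsquigarrow(U'_1,U'_2)$ and basis diagrams $\phi:T\to U'_1$ and $\eta_1:X'\to U'_2$. So by Proposition~\ref{P:generic}, $\cB(TX',U')$ is spanned by the elements $\sigma^*\circ(\phi\otimes\eta_1)$ with $\phi\in\cB(T,U_1')$ and $\eta_1\in\Wl(X',U'_2)$. Likewise $\cB(U,TY')$ is spanned by the elements $(\phi'\otimes\eta_2)\circ\sigma$ with $U\rightsquigarrow(U_1,U_2)$, $\phi'\in\cB(U_1,T)$ and $\eta_2\in\Wl(U_2,Y')$.

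In the tensor product over $\cB$ we may compose $\phi$ with $\phi'$ and expand the result in the basis of Proposition~\ref{P:generic}. The source is therefore spanned by elements indexed by splittings of $U,U',X,Y$ together with four basis diagrams
\[
\eta_0\in\Wl(U_1,U'_1),\quad\eta_1\in\Wl(X',U'_2),\quad\eta_2\in\Wl(U_2,Y'),\quad\eta\in\Wl(X'',Y'').
\]
These data are in bijection with the basis diagrams of $\Wl(UX,U'Y)$: sort the strands by whether they start in $U$ or $X$, and by whether they end in $U'$ or $Y$. Modulo higher coupon degree, $\mu$ sends each spanning element to the corresponding basis diagram, up to sign. This uses only associativity of splits and merges and naturality of the crossing in $\gr\W$. By Proposition~\ref{P:generic}, $\mu$ sends a spanning set bijectively onto a basis.
\end{proof}

\begin{lemma}\label{L:center}
The source of $\mu$ is centered at $\df(\beta)$.
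\end{lemma}

\begin{proof}
We may compute over $\Q$. Replacing divided power words by ordinary words multiplies graded ranks by a bar invariant factor, so we may also use ordinary words in place of $X'$ and $Y'$. Then $M_{X',Y'}$ becomes $P\otimes_{R_\theta}N$, where $P$ is a projective right $R_\theta$-module and $N$ is a projective left $R_\theta$-module.

Let $D$ be the linear dual, and let $\dagger$ denote twisting by the standard anti-involution. Theorem~\ref{T:KK}(3) gives
\[
DP\cong q^{-2\df(\beta_Y)}P^\dagger,\qquad DN\cong q^{-2\df(\beta_X)}N^\dagger,\qquad\Hom_{R_\theta}(N,R_\theta)\cong q^{2\df(\theta)}DN .
\]
Since $N$ is projective,
\[
D(P\otimes_{R_\theta}N)\cong\Hom_{R_\theta}(N,R_\theta)\otimes_{R_\theta}DP\cong q^{-2c}\,N^\dagger\otimes_{R_\theta}P^\dagger,
\]
where $c=\df(\beta_X)+\df(\beta_Y)-\df(\theta)=\df(\beta)-\ell|X''|$. As a graded vector space, $N^\dagger\otimes_{R_\theta}P^\dagger$ is $P\otimes_{R_\theta}N$. So $M_{X',Y'}$ is centered at $c$. By Lemma~\ref{L:count}, $\Wl(X'',Y'')$ is centered at $\ell|X''|$.
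\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Mackey}]
By Lemma~\ref{L:genMackey} the two sides have the same rank. Choose homogeneous $\bS$-bases. Then $\det\mu\in\bS$ is homogeneous, and its degree is the difference between the sums of the degrees in the two bases. Both sides are centered at $\df(\beta)$, so this difference is zero and $\det\mu\in\Z$. Apply Lemma~\ref{L:genMackey} with $\K=\F_p(u_1,\dots,u_\ell)$. It shows that no prime $p$ divides $\det\mu$. Hence $\det\mu=\pm1$.
\end{proof}

\section{The layers of a RoCK block}

Fix a RoCK $\beta$, a field $\F$ and $k\geq0$. Put $\omega=\beta-k\delta$ and $V=V_{\omega,\F}$, and define
\[
B=\bigoplus_{|X|=|Y|=k}1_Y\big(R_{\beta,\F}/J_{k+1}\big)1_X .
\]
By Corollary~\ref{C:full}, the $1_X$ with $|X|=k$ generate the ideal $J_k/J_{k+1}$. So $\mathcal O_k/\mathcal O_{k-1}$ is equivalent to $B\text{-mod}$. Concatenation maps $J_1(\omega)$ into $J_{k+1}(\beta)$. It therefore induces an algebra homomorphism $V\otimes\W[k]\to B$.

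\subsection{Basis and presentation}

\begin{proof}[Proof of Theorem~\ref{T:A}(1) and (2)]
Write $R=R_{\beta,\F}$, and let $|X|=|Y|=k$. We claim that
\begin{equation}\label{E:ideal}
1_YJ_{k+1}(\beta)1_X=J_1(\omega)\cdot1_YR1_X .
\end{equation}
The right side is contained in the left. The left side is the sum of the spaces $1_YR1_U\cdot1_UR1_X$ with $|U|>k$. In the Mackey decomposition of $1_YR1_U$, every summand has $U'$ nonempty. For such $U'$ we have $1_{U'}\in J_1(\omega)$, so $J_1(\omega)M_{U',Y'}=M_{U',Y'}$. Hence $1_YR1_U=J_1(\omega)\cdot1_YR1_U$, which proves \eqref{E:ideal}.

Now apply $V\otimes_{R_{\omega,\F}}-$ to the Mackey decomposition of $1_YR1_X$. The summands with $X'$ nonempty vanish. The only other summand has $X'$ and $Y'$ both empty. By \eqref{E:ideal} we obtain an isomorphism of $V$-bimodules
\begin{equation}\label{E:basis}
V\otimes\Wl(X,Y)\xrightarrow{\ \sim\ }1_Y(R/J_{k+1})1_X .
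\end{equation}
This is (2).

For $1\leq m\leq k$, apply \eqref{E:basis} to the RoCK block $\omega+m\delta$. It shows that $x_{j,m}^\ell$ is the image of a unique $\xi_{j,m}\in V\otimes\Wl(j^{(m)},j^{(m)})$. The coefficients of $\xi_{j,m}$ are central, because $x_{j,m}$ commutes with $V$. Concatenating on the right shows that the relations in (1) hold in $B$.

Conversely, these relations suffice to reduce every basis diagram to $V\otimes\Wl$. Indeed, modulo lower affine degree, a strand with at least $\ell$ dots can be pulled to the far left. There the relation lowers its affine degree, since $\xi_{j,m}$ has affine degree less than $m\ell$. So (1) follows from \eqref{E:basis}.
\end{proof}

\subsection{Reduction modulo the radical}

\begin{proof}[Proof of Theorem~\ref{T:A}(3)]
We may assume $V\neq0$. Expand $x_{j,m}^\ell$ in the Mackey decomposition over $\Z$, and consider its component in $R_{\omega,\Z}\otimes\Wl(j^{(m)},j^{(m)})$. This component maps to $\xi_{j,m}$, and its coefficients are central in $R_{\omega,\Z}$.

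The coefficient of a basis diagram $\eta$ has degree $2m\ell-\deg\eta$. This is positive except for one diagram $\vartheta_{j,m}$, in which $m$ thin strands each carry $c_jx_{j,1}^{\ell-1}$. Coefficients of positive degree are nilpotent. The algebra $R_{\omega,\Z}\otimes\mathbb C$ is a block \cite{BK1,LyM}, so the coefficient of $\vartheta_{j,m}$ is a scalar $n_{j,m}$ plus a nilpotent element. This scalar is rational and integral over $\Z$, so $n_{j,m}\in\Z$.

Central nilpotent elements lie in the radical. So
\[
B/(\rad V)B\cong(V/\rad V)\otimes D,
\]
where $D$ is the quotient of $\W[k]\otimes\F$ by the relations $x_{j,m}^\ell\otimes\id_U=n_{j,m}\vartheta_{j,m}\otimes\id_U$. By (2), the diagrams in $\Wl$ form a basis of $D$. In particular $D$ is non-negatively graded, with degree zero part $\W_0[k]\otimes\F$.

The ideal $(\rad V)B$ is nilpotent. So the simple $B$-modules are indexed by pairs consisting of a simple $V$-module and a $J$-multipartition of $k$. This holds in every layer of every RoCK block. The number of simple $R_{\beta,\F}$-modules does not depend on $\F$. By induction on the height, neither does the number of simple modules of a vacuum algebra. Hence $V_{\omega,\Q}\neq0$.

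Put $\mathbf n=(n_{j,1})_{j\in J}$. Over $\Q$, the ideal defining $\W^{\mathbf n}$ is generated by the thin relations. So for each size $m\leq k$, the algebra $D$ over $\Q$ is a quotient of $\W^{\mathbf n}[m]\otimes\Q$. Both have the diagrams in $\Wl$ as a basis, so they are equal. Comparing the two expansions of $x_{j,m}^\ell$, we see that the defining relations of $\W^{\mathbf n}$ are exactly $x_{j,m}^\ell=n_{j,m}\vartheta_{j,m}$. Therefore $D=\W^{\mathbf n}[k]\otimes\F$ for every $\F$.
\end{proof}

The proof also gave the following.

\begin{corollary}\label{C:simples}
The simple modules of a RoCK block $R_{\beta,\F}$ are indexed by pairs $(L,\lambda)$, where $\lambda$ is a $J$-multipartition and $L$ is a simple $V_{\beta-|\lambda|\delta,\F}$-module. The number of simple $V_{\beta,\F}$-modules is the constant term of
\[
\prod_{n\geq1}(1-t^n)^{e-1}\sum_{k\geq0}\dim V(\Lambda)_{\Lambda-\beta+k\delta}\,t^{-k}.
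\]
\end{corollary}

\begin{corollary}\label{C:core}
Let $\beta=\omega+k\delta$ be RoCK, and suppose that $\omega$ is a core block, that is, $\Lambda-\omega\in P(\Lambda)$ and $\Lambda-\omega+\delta\notin P(\Lambda)$. Then $1_{\omega,k\delta}R_{\beta,\F}1_{\omega,k\delta}$ is Morita equivalent to the algebra $B$ of Theorem~\ref{T:A} with $V=R_{\omega,\F}$. If $R_{\omega,\F}$ is simple, it is Morita equivalent to $\W^{\mathbf n}[k]\otimes\F$.
\end{corollary}

\begin{proof}
Here $J_1(\omega)=0$ and $J_{k+1}(\beta)=0$. Apply Theorem~\ref{T:A} and Corollary~\ref{C:full}.
\end{proof}

\section{Decomposition numbers}

\subsection{Characteristic zero}
Work over $\Q$. Call an indecomposable graded projective module \emph{normalized} if it is self-dual under $\Hom(-,R_{\beta,\Q})$, twisted by the anti-involution. By \cite{BK2}, the classes of the normalized modules form the canonical basis, and
\begin{equation}\label{E:positive}
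\dim_q\Hom(P,P')\in\delta_{P,P'}+q\Z_{\geq0}[q]
\end{equation}
for normalized $P,P'$. The functors $F^X$ preserve self-duality. Call a normalized module \emph{vacuum} if its class is a vacuum vector.

\begin{proposition}\label{P:positive}
Let $\beta$ be RoCK, and let $X,Y$ be nonempty.
\begin{enumerate}
\item Let $P,P'$ be vacuum modules such that $F^XP$ and $F^YP'$ are $R_{\beta,\Q}$-modules. Then $\Hom(F^XP,F^YP')$ is non-negatively graded. Its degree zero part is $\W_0(X,Y)\otimes\Q$ if $P=P'$, and is zero otherwise.
\item For every normalized $R_{\beta-|X|\delta,\Q}$-module $Q$, the module $F^XQ$ is a direct sum of normalized modules, none of which is vacuum.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on the height of $\beta$. For this proof, work with projective right modules, so that composition of maps agrees with multiplication in $R_\beta$. The anti-involution makes this choice immaterial. By Theorem~\ref{T:Mackey}, $\Hom(F^XP,F^YP')$ is a direct sum of terms, each a quotient of
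\[
\bigoplus_Q\Hom(F^{X'}Q,P')\otimes\Hom(P,F^{Y'}Q)\otimes\Wl(X'',Y''),
\]
where $Q$ runs over the normalized $R_{\theta,\Q}$-modules. All three factors are non-negatively graded, by induction and \eqref{E:positive}. For the same reasons, the first lies in positive degrees if $X'$ is nonempty, and so does the second if $Y'$ is nonempty. The remaining term is $\Hom(P,P')\otimes\Wl(X,Y)$. This proves (1).

The module $F^XP$ is self-dual, so its summands $q^aQ$ and $q^{-a}Q$ occur equally often. It has no endomorphisms of negative degree, so $a=0$. No summand is vacuum, since $1_X$ does not kill its head. This proves (2) when $Q$ is vacuum.

By Corollary~\ref{C:simples} and its proof, every normalized $Q$ is, up to shift, a summand of some $F^UP$ with $P$ vacuum. The shift is zero by what we have just shown. So $F^XQ$ is a summand of $F^{UX}P$, and (2) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:C}(1)]
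Let $P$ be vacuum, with class $G$. By Proposition~\ref{P:positive}, the functor $X\mapsto F^XP$ from $\W_0\otimes\Q$ to graded projective modules is fully faithful on degree zero maps, in the relevant sizes. It therefore takes the indecomposable objects of the Karoubi envelope to pairwise non-isomorphic normalized modules. Different $P$ give different modules, and every normalized module occurs.

The Grothendieck ring of this Karoubi envelope is a tensor product of rings of symmetric functions, one for each $j\in J$. The object $j^{(m)}$ corresponds to $h_m$ in the $j$th factor, and the indecomposable objects correspond to products of Schur functions. The operators $H_{j,m}$ commute on these weight spaces, since crossings are isomorphisms. The Jacobi--Trudi identity now shows that the class attached to $\lambda$ is $S_\lambda G$.
\end{proof}

\subsection{Positive characteristic}

\begin{proof}[Proof of Theorem~\ref{T:C}(2)]
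For each vacuum vector $G$, let $P_G$ be a graded projective module over $\F$ with class $G$. By Theorem~\ref{T:KK}(2), the spaces $\Hom(F^XP_G,F^YP_{G'})$ have the same graded dimensions as in characteristic zero. So they vanish in negative degrees, and they vanish in degree zero unless $G=G'$.

By Theorem~\ref{T:Mackey}, the map $\W_0(X,Y)\otimes\F\to\Hom(F^XP_G,F^YP_G)$ is injective. Comparing dimensions, it is an isomorphism onto the degree zero part. So the indecomposable summands of the $F^XP_G$ correspond to the indecomposable projective modules of $\W_0[k]\otimes\F$.

These are tensor products of indecomposable projective modules for Schur algebras. By Brauer reciprocity, the one indexed by $\lambda$ has character $\sum_\mu\prod_jd_{\mu^{(j)},\lambda^{(j)}}s_{\mu^{(j)}}$. This gives the stated classes. They are linearly independent by (1), and their number is $\dim V(\Lambda)_{\Lambda-\beta}$. So they account for all the indecomposable projective modules.
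\end{proof}

\end{document}
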